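# Finite-time loss of strict separation for the three-dimensional Cahn–Hilliard equation at a cone-like point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that solutions of the Cahn–Hilliard equation with logarithmic potential can reach a pure phase at a positive time in dimension three. The domain is bi-Lipschitz equivalent to any prescribed smooth domain, and it is smooth except at one self-similar tip. The phenomenon occurs for an open set of initial data, at every temperature and every mean concentration. It also occurs on closed 3-manifolds whose metric is singular at one point.

## 1. Introduction

For $\theta>0$ and $\theta_c\ge0$ consider
$$\partial_t\varphi=\Delta\mu,\qquad \mu=-\Delta\varphi+F'(\varphi)-\theta_c\varphi,\qquad F'(s)=\frac\theta2\log\frac{1+s}{1-s},\tag{1}$$
with Neumann conditions for $\varphi$ and $\mu$. The values $\pm1$ are the pure phases. The *strict separation property* asserts that $\|\varphi(t)\|_\infty<1$ for all $t>0$, uniformly for $t$ bounded away from $0$. It is the key to higher regularity, and it is the usual justification for replacing the logarithm by a regular potential.

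Lopes and Roidos [12] ask how a point singularity of the geometry affects the Cahn–Hilliard flow. For the quartic potential on conic manifolds of dimensions two and three, they obtain regular attractors and convergence to equilibrium, as in the smooth case. We show that for the physical potential a point singularity can cause a breakdown of regularity.

**Previous results.** The following is known in smooth geometry.

- Strict separation holds in dimension one (Debussche–Dettori [5]) and in dimension two (Miranville–Zelik [13]; see also [7], and [3] for surfaces).
- In dimension three it holds for large times (Abels–Wilke [1]). It holds for all positive times if the logarithm is replaced by a sufficiently strong power singularity ([13], Londen–Petzeltová [11], Gal–Poiatti [7]).
- In dimension three it holds for the nonlocal equation (Poiatti [14], Giorgini [8]) and for a relaxation of (1) (see [4]).

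For (1) itself in dimension three the question is a well-known open problem; see the introduction of [8]. To my knowledge, no solution of (1) with these boundary conditions was known to touch a pure phase at a positive time, in any dimension or geometry.

**Theorem 1.** *Let $\theta>0$, $\theta_c\ge0$ and $\bar m\in(-1,1)$. Let $\Omega_0\subset\mathbb R^3$ be a bounded smooth domain and $B$ a ball centred on $\partial\Omega_0$. There are a domain $\Omega$ with $\Omega_0\subset\Omega\subset\Omega_0\cup B$ and a point $o\in\partial\Omega$ with the following properties.*

1. *$\Omega$ is bi-Lipschitz homeomorphic to $\Omega_0$, and $\partial\Omega\setminus\{o\}$ is $C^\infty$. Near $o$, the domain is invariant under a dilation centred at $o$.*
2. *There are $r_0>0$ and $\varphi_*\in C^\infty(\mathbb R^3)$, with $\sup|\varphi_*|<1$ and mean $\bar m$ on $\Omega$, such that every solution with $|\varphi(0)|\le1$ and $\|\varphi(0)-\varphi_*\|_{H^1(\Omega)}<r_0$ satisfies*
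$$\varphi(o,T)=-1\quad\text{for some }T\in(0,\infty).$$
*Moreover, $\mu$ is unbounded as $t\uparrow T$.*

*Likewise, the metric of any closed connected Riemannian 3-manifold can be changed inside any ball to a uniformly equivalent metric, smooth away from one point $o$, for which the analogue of 2 holds.*

The tip is invariant under a discrete group of dilations. It is neither an exact cone nor a Lipschitz graph, and the problem remains open for those classes and for smooth domains. The theorem does show that three-dimensional separation cannot be proved using only tools that survive a bi-Lipschitz change of geometry. These include the energy estimates, the Sobolev inequalities and De Giorgi iteration. In dimension two such tools suffice (Section 8).

**Idea of the proof.** Near $\varphi=-1$, at small scales, (1) is close to an obstacle problem. When a small chamber empties, its chemical potential drops abruptly. Since the equation has no maximum principle, a chain of ever smaller chambers can amplify this drop. The amplified signal empties a later chamber and causes a larger drop, which drives a smaller and faster copy of the chain. Infinitely many such steps fit into finite time.

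The idea of a self-replicating circuit is borrowed from Tao [15]. The approximation of networks by thin domains follows Kuchment–Zeng [10] and Exner–Post [6].

The constants are chosen in this order:
$$(\delta,K,N),\quad q,\quad d,\quad (C_0,\tau),\quad C_1,\quad \lambda,\quad \varepsilon,\quad \rho.$$

## 2. Standard facts

Let $\Omega$ be bi-Lipschitz equivalent to a bounded smooth domain. Let $\varphi(0)\in H^1$, with $|\varphi(0)|\le1$ and mean in $(-1,1)$. A weak solution satisfies (1) against $H^1$ test functions and, on bounded time intervals, has
$$\varphi\in L^\infty_tH^1\cap H^1_t(H^1)',\qquad \mu\in L^2_tH^1,\qquad F'(\varphi)\in L^2_tL^2.$$
It exists and is unique [9, 1]. At this level of regularity the proof uses only the Poincaré inequality and the compactness of $H^1\subset L^2$.

With $E=\int\frac12|\nabla\varphi|^2+F(\varphi)-\frac{\theta_c}2\varphi^2$, we have for a.e. $s<t$
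$$E(t)+\int_0^t\|\nabla\mu\|_2^2\le E(0),\qquad \|\nabla\mu(t)\|_2\le e^{\theta_c^2(t-s)/4}\|\nabla\mu(s)\|_2.\tag2$$
The second inequality is the $H^{-1}$ stability estimate applied to time differences. Testing with monotone functions of $\varphi$ gives
$$\|F'(\varphi)\|_p\le\|\mu+\theta_c\varphi\|_p,\qquad p=2,\infty.\tag3$$
The mean of $\mu$ is bounded by $C(1+\|\nabla\mu\|_2)$. Hence $\Delta\varphi$ is bounded in $L^2$, locally uniformly in $t>0$. By the De Giorgi–Nash theorem, $\varphi$ is continuous on $\overline\Omega\times(0,\infty)$, so $\varphi(o,T)$ makes sense.

We also use the smoothing estimates for convex gradient flows [2, Ch. III]. Let $\phi$ be convex and lower semicontinuous on a Hilbert space, with $\phi\ge0=\phi(0)$. If $z'+\partial\phi(z)\ni g$ on $(0,S)$ and $0<a<S$, then
$$\sup_{[a,S]}\phi(z)+\int_a^S\|z'\|^2\le C\big(\|z(0)\|^2+\|g\|_{L^2_t}^2\big),\qquad \|z'\|_{L^\infty(a,S)}\le C\big(\|z(0)\|+\|g\|_{H^1_t}\big),\tag4$$
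where $C$ depends only on $a$ and $S$.

## 3. A linear amplifier

Let $\mathsf H$ be the Heaviside function. Consider the chain
$$\dot Z_i=M_{i-1}-M_i,\quad M_i=Z_i-Z_{i-1}\quad(i\ge1),\qquad Z_0=b,\quad M_0=h-J\mathsf H(s).\tag5$$
It is at rest for $s\le0$, with $Z_i=b+ih$.

**Lemma 2.** *There are $\delta\in(0,10^{-2})$, an integer $K\ge7$, a number $N\ge10$ and times $0<s_-<s_+$ such that the following holds for all $(h,J,b)$ in*
$$\mathcal P=\{|h|\le4,\ |J-1|\le2\delta,\ |b/N-1|\le2\delta\}.$$

*(a) $Z_i>0$ on $[0,s_+]$ for $1\le i\le K+1$, $i\ne K$. Also $Z_K>0$ on $[0,s_-]$, and $Z_K(s_+)<0$.*

*(b) On $[s_-,s_+]$ the function $\Lambda=Z_{K-2}-2Z_{K-1}+Z_K$ satisfies*
$$\frac N5<\Lambda<\frac N3,\qquad 1<\frac{Z_{K-1}-Z_K}\Lambda<3,\qquad \Big|\frac34\,\frac{Z_{K+1}-Z_K}\Lambda-1\Big|<\delta.$$

*Proof.* Put $r=\sqrt3/2$. Direct substitution shows that for $s\ge0$
$$Z_i=b+i(h-J)+JW_i(s),\qquad W_i(s)=\frac1{2\pi\mathrm i}\oint_{|z|=r}\frac{e^{-s(1-z)^2}}{(1-z)^2}\,z^{-i}\,dz.$$
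On the circle, $\operatorname{Re}(-(1-z)^2)=\frac14-2(\operatorname{Re}z-\frac12)^2$. This has nondegenerate maxima at $\zeta=\frac12+\frac{\mathrm i}{\sqrt2}$ and $\bar\zeta$. Therefore
$$|W_i(s)|\le Cr^{-i}e^{s/4}(1+s)^{-1/2}.\tag6$$

Since $\zeta(1-\zeta)=\frac34$, the points $\zeta,\bar\zeta$ are also the simple critical points of $-\frac23(1-z)^2-\log z$. Put $\sigma=-(1-\zeta)^2=\frac14+\frac{\mathrm i}{\sqrt2}$. For fixed $k$, and locally uniformly in $s$, Laplace's method gives, as $K\to\infty$,
$$W_{K-k}(\tfrac23K+s)=\operatorname{Re}(c_K\zeta^ke^{\sigma s})+o(|c_K|),\qquad |c_K|\asymp K^{-1/2}e^{K/6}r^{-K}.$$
Choose $T_K\in[\frac23K,\frac23K+2\sqrt2\pi]$ so that $N:=-c_Ke^{\sigma(T_K-2K/3)}$ is real and positive. Then $K/N\to0$, and (6) gives
$$|W_{K-k}(T_K+s)|\le CNr^ke^{s/4}(1+|s|)^{1/2}.$$
This bound controls large $k$ and large negative $s$. Hence, uniformly for $-1\le k<K$, $-T_K\le s\le1$ and bounded $h,J$,
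$$N^{-1}Z_{K-k}(T_K+s)=b/N-J\gamma_k(s)+o(1),\qquad \gamma_k(s)=\operatorname{Re}(\zeta^ke^{\sigma s}).\tag7$$

We have $\gamma_0=e^{s/4}\cos(s/\sqrt2)$, and $\gamma_k\le re^{s/4}$ for $k\ge1$. Also
$$\gamma_{-1}(s)=r^{-1}e^{s/4}\cos(s/\sqrt2-\arg\zeta)\le\tfrac23\qquad(s\le0).$$
Indeed, on $[-\sqrt2\pi,0]$ the cosine is at most $1/(2r)$, and for smaller $s$ the prefactor is below $2/3$. Finally, $1-\zeta^{-1}=\frac43\sigma$, so
$$-(\gamma_2-2\gamma_1+\gamma_0)=\gamma_0',\qquad \gamma_0-\gamma_{-1}=\tfrac43\gamma_0'.\tag8$$
At $s=0$ we have $\gamma_0=1$, $\gamma_0'=\frac14$ and $\gamma_0-\gamma_1=\frac12$.

We can therefore fix $s_0\in(0,1)$ such that
$$\sup_{k\ne0,\ s\le s_0}\gamma_k(s)<1,\qquad \sup_{s\le-s_0}\gamma_0(s)<1<\gamma_0(s_0),$$
and such that $\frac15<\gamma_0'<\frac13$ and $1<(\gamma_0-\gamma_1)/\gamma_0'<3$ on $[-s_0,s_0]$. Take $\delta$ small, then $K$ large, and put $s_\pm=T_K\pm s_0$. The claims follow from (7) and (8). ∎

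## 4. A self-replicating network

### The cell

The cell $\mathcal C$ is a path with vertices $0,\dots,K+1$. The root $0$ has no mass. Vertex $i\ge1$ has mass $q^{i-1}$, and the edge $(i-1,i)$ has conductance $q^{i-1}$.

The edge $(2,3)$ is called the *rod*. It is an interval $0<x<d$, with measure $q^2d\,dx$ and energy $q^2d\int_0^dw_x^2\,dx$. All other edges are massless, and functions are affine on them. Such an edge, of conductance $c$, contributes $c(w_i-w_{i-1})^2$ to the energy.

Write $\mathcal E$ for the total energy form, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm. The associated Laplacian satisfies
$$(\Delta w)_i=w_{i-1}-w_i+q(w_{i+1}-w_i)\quad(4\le i\le K),\qquad(\Delta w)_{K+1}=w_K-w_{K+1}.\tag9$$
Let $V$ be the space of finite-energy functions vanishing at the root. Let $A:V\to V'$ be the operator of $\mathcal E$, and put $G=A^{-1}$ and $\|w\|_{-1}^2=\langle Gw,w\rangle$. Let $e\in V$ be the indicator of vertex $1$. Let $\mathbf 1\in V$ equal one from vertex $1$ onwards, so that $A\mathbf1=e$.

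The analogue of (5) on $\mathcal C$ is $Z_s=\Delta M$, $M=-\Delta Z$, with the same root values, at rest for $s\le0$. Away from the root its solution is
$$Z(s)=b\mathbf1+hG\mathbf1-JG\big(1-e^{-sG^{-2}}\big)\mathbf1\qquad(s\ge0).$$

After rescaling the rod to unit length, $(V,\mathcal E)$ does not depend on $d$. The nonnegative self-adjoint operator $G$ on $V$ converges in norm as $d\to0$, because the rod has mass $q^2d^2$. The function $y(1-e^{-s/y^2})$ extends continuously to $s,y\ge0$. So $Z$ converges uniformly on $\mathcal C\times[0,s_+]$ to the solution for a massless rod, which is affine on the rod. That solution solves a finite linear system which tends to (5) as $q\to0$.

We may thus fix $q$, small relative to $\delta$, and then $d$, so that for all parameters in $\mathcal P$:

- the conclusions of Lemma 2 hold for the solution $Z$ on $\mathcal C$;
- $Z>0$ on the rod for $s\le s_+$;
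- $\dot Z_K<-0.9\Lambda$ on $[s_-,s_+]$.

The last property follows from (9). By compactness, all these strict inequalities hold with uniform margins. Let $s_*\in(s_-,s_+)$ be the first zero of $Z_K$.

### The tree

Let $\lambda\ge N$ and $\vartheta=\frac34N\lambda^{-2}$. Insert a massless vertex $Y$ in the edge $(K,K+1)$, so that the edges $(K,Y)$ and $(Y,K+1)$ have conductances $q^K/\vartheta$ and $q^K/(1-\vartheta)$.

For $j\ge0$, let $\mathcal C_j$ be a copy of this cell with measure multiplied by $\lambda^{-3j}$ and energy multiplied by $\lambda^{-j}$. This is the scaling of three-dimensional space. Form a tree $\mathcal T$ by identifying the root of $\mathcal C_{j+1}$ with the vertex $Y$ of $\mathcal C_j$. Write $x\mapsto x/\lambda$ for the shift $\mathcal C_j\to\mathcal C_{j+1}$. Vertex indices always refer to $\mathcal C_0$.

The resistance from $\mathcal C_0$ to any point of $\mathcal C_j$ is $O(\lambda^j)$, and $\mathcal C_j$ has mass $O(\lambda^{-3j})$. Summing in $j$ shows that Poincaré inequalities hold with constants independent of $\lambda$, and that $H^1(\mathcal T)\subset L^2(\mathcal T)$ is compact.

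The *obstacle problem* on $\mathcal T$ is
$$\frac d{dt}\langle u,\psi\rangle=-\mathcal E(\mu,\psi),\qquad\langle\mu-\xi,\psi\rangle=\mathcal E(u,\psi),\qquad u\ge0\ge\xi,\quad u\xi=0,\tag{10}$$
for all $\psi\in H^1$, with $u,\mu\in L^\infty_tH^1$ and $\xi\in L^\infty_tL^2$. On the part of $\mathcal T$ beyond a given point, we use test functions vanishing at that point.

At the copies of $Y$, (10) imposes Kirchhoff's law on $u$ and $\mu$. We include this law in the definition of $V$ on $\mathcal T$. Suppose $(U,M,\Xi)$ solves (10) beyond the root, with root values $U_0=\beta(s)$ and $M_0=\alpha(s)$. After resetting these root values to zero, it satisfies
$$GU_s+AU+\Xi=\alpha\mathbf1+\beta e.\tag{11}$$

Let $\mathcal R$ be the part $d/4\le x\le3d/4$ of the rod of $\mathcal C_0$. Let $\mathcal D$ and $\mathcal D'$ be the parts of $\mathcal T$ beyond $x=d/4$ and $x=3d/4$. The next definition describes a state in which vertex $K$ is about to empty.

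**Definition.** Given $C_0$ and $\tau$, a function $u$ on $\mathcal D\times[-\tau,\tau]$ is *armed* if:

- **(A1)** $C_0^{-1}<u<C_0$ on $\mathcal R$ and $\|u\|_{L^2(\mathcal D)}<C_0$, for all $t$;
- **(A2)** $1<u_{K-1}<3$, $\ |u_{K-2}-2u_{K-1}-1|<\delta$, $\ u_K<\delta$ and $|\frac34u_{K+1}-1|<\delta$, for all $t$;
- **(A3)** $u_K(-\tau/2)>\tau/4>u_K(0)$.

A *renormalization* of $u$ is a function
$$\Lambda^{-1}\lambda^2\,u(x/\lambda,\ t'+\lambda^{-4}t),\qquad N/5<\Lambda<N/3,\quad|t'|\le0.4\tau.\tag{12}$$

Let $u^0$ equal $5$ up to vertex $K-2$, with $u^0_{K-1}=2$, $u^0_K=2\tau$ and $u^0_{K+1}=4/3$. Let it be affine across $Y$, and constant on the union of the later cells.

**Lemma 3.** *There are $C_0>1$ and $\tau\in(0,1/4)$ such that, for every $C_1$, the following holds for all sufficiently large $\lambda$.*

*(a) Let $(u,\mu,\xi)$ solve (10) on $\mathcal D'\times[-\tau/2,\tau/2]$, with $\|u\|_{H^1}+\|\mu\|_{H^1}\le C_1$. Suppose that (A2) and (A3) hold there with non-strict inequalities. Then $u$ has an armed renormalization.*

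*(b) Let $u\in C([0,1];L^2)$ solve (10) on $\mathcal T$, locally in $(0,1]$, with $u(0)=u^0$ and*
$$\tfrac12\mathcal E(u(t))+\int_0^t\mathcal E(\mu)\le\tfrac12\mathcal E(u^0).$$
*Then $u(\cdot,t_0+\cdot)$ is armed for some $t_0\in(\tau,3\tau)$.*

*Proof.* Here $o(1)$ refers to $\lambda\to\infty$, with $\tau$ and $C_1$ fixed. Steps 1–4 prove (a).

**Step 1: vertex $K$ empties and its potential jumps.** For $w=u$ or $\mu$, let $I_w$ be the flux into $Y$ along the first edge of $\mathcal C_1$. Then $|I_w|\le\lambda^{-1/2}\mathcal E(w)^{1/2}=o(1)$. Kirchhoff's law gives
$$w_Y=(1-\vartheta)w_K+\vartheta w_{K+1}+\vartheta(1-\vartheta)q^{-K}I_w.\tag{13}$$
So (9) holds for $u$ and $\mu$, with errors $O(I_w)$ at $K$ and $K+1$. In particular, $u_{K-2},\dots,u_{K+1}$ are Lipschitz in time, uniformly in $\lambda$.

By (A2), $\xi_{K-1}=\xi_{K+1}=0$. Put
$$h(t)=u_K-u_{K-1}+q(u_K-u_{K+1}),\qquad \ell(t)=\frac{u_{K-1}-u_{K-2}+q(u_{K-1}-2u_K+u_{K+1})}{1+q}.$$
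Then
$$\mu_K=h(t)+\xi_K+o(1),\qquad\dot u_K=(1+q)(\ell(t)-\mu_K)+o(1).$$
Moreover $h(t)-\ell(t)=u_{K-2}-2u_{K-1}+u_K+O(q)$, with an absolute implied constant. Hence
$$-1.1\le\dot u_K\le-0.9\quad\text{a.e. on }\{u_K>0\}.\tag{14}$$

By (A3), $u_K$ first vanishes at a time $t_1$ with $|t_1|\le0.3\tau$. By (14) it remains zero afterwards. Thus $\mu_K=h(t)+o(1)$ before $t_1$, and $\mu_K=\ell(t)+o(1)$ after $t_1$. By (A2), the parameters
$$h=h(t_1),\qquad J=h(t_1)-\ell(t_1),\qquad b=\tfrac34Nu_{K+1}(t_1)$$
belong to $\mathcal P$.

**Step 2: the next cell receives the input of (5).** Put $U(x,s)=\lambda^2u(x/\lambda,t_1+\lambda^{-4}s)$. Define $M$ and $\Xi$ from $\mu$ and $\xi$ by the same change of variables, without the prefactor. They satisfy (11) with $\beta=\lambda^2u_Y$ and $\alpha=\mu_Y$.

For $|s|\le\lambda$ we have $\lambda^2u_K=O(\lambda^{-1})$. So (13) gives, uniformly on this interval,
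$$\beta=b+o(1),\qquad\alpha=h-J\mathsf H(s)+o(1).$$

**Step 3: comparison with the linear solution.** Extend $Z$ to $\mathcal T$ affinely across $Y$, and by a constant on the later cells. Do the same for its chemical potential. The later cells have total mass $O(\lambda^{-3})$. Also, the potential and $Z_s=-J\mathsf H(s)e^{-sA^2}e$ are bounded in the space $V$ of the cell. Hence the extension satisfies
$$GZ_s+AZ=(h-J\mathsf H)\mathbf1+be+o(1)\quad\text{in }L^2(\mathcal T).$$

For $s\le s_*$ we have $Z\ge0$, so $\langle\Xi,U-Z\rangle\ge0$. Subtract the two equations, pair with $U-Z$, and use the Poincaré inequality:
$$\frac d{ds}\|U-Z\|_{-1}^2+c\|U-Z\|_{-1}^2\le o(1)\qquad(-\lambda\le s\le s_*).$$
Here $c>0$ is independent of $\lambda$. At $s=-\lambda$ the norm is $O(\lambda^{7/2})$. Consequently $\|U-Z\|_{-1}=o(1)$ uniformly on $[-1,s_*]$.

**Step 4: conclusion of (a).** Equation (11) is a gradient flow in $V'$. Its functional is $\frac12\mathcal E$ restricted to nonnegative functions, and its forcing is $\alpha e+\beta Ae$. By (4) and Steps 2–3, for large $\lambda$,
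$$\sup_{[0,s_++1]}\mathcal E(U)+\int_0^{s_++1}\|U_s\|_{-1}^2\le C_2.$$
The constant $C_2$ depends only on $\mathcal C$ and $\mathcal P$. In particular, it does not depend on $C_0$, $\tau$ or $C_1$.

Interpolation gives $\|U(s)-U(s')\|\le C|s-s'|^{1/4}$. On the rod and at the massive vertices of $\mathcal C_0$ it then gives
$$|U(s)-U(s')|\le C|s-s'|^{1/8}.\tag{15}$$
It also gives $U-Z=o(1)$ there, uniformly on $[0,s_*]$.

Take $\Lambda=\Lambda(s_*)$ and $t'=t_1+\lambda^{-4}s_*$. Since $Z_K(s_*)=0$, Lemma 2(b) shows that $Z(s_*)/\Lambda$ satisfies (A2) with a uniform margin. It is also uniformly positive on the rod. By (15) and the bound on $\mathcal E(U)$, conditions (A1) and (A2) hold for $U(\cdot,s_*+\cdot)/\Lambda$ once $C_0$ is large and $\tau$ is small. These two choices depend only on $\mathcal C$ and $\mathcal P$. Finally, $Z_K(s_*-\tau/2)\ge0.4\tau\Lambda$ for small $\tau$, which gives (A3).

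**Step 5: proof of (b).** The norm $\|u^0\|_{H^1}$ is bounded independently of $\tau$ and $\lambda$. The energy inequality and mass conservation give an $H^1$ bound and (15) for $u$, with constants independent of $\tau$ and $\lambda$. So (A1) and (A2) hold on $[0,4\tau]$ if $C_0$ is large and $\tau$ is small.

The errors $I_w$ of Step 1 are now $O(\lambda^{-1/2})$ in $L^1(0,1)$. Thus the time-integrated form of (14) holds up to $o(1)$ until the first zero $t_0$ of $u_K$. Since $u_K(0)=2\tau$, we obtain $t_0\in(\tau,3\tau)$ and $u_K(t_0-\tau/2)>\tau/4$. ∎

## 5. Thickening the tree

Fix $\lambda$ and let $\varepsilon$ be small. Replace the parts of $\mathcal C_0$ as follows.

| Part of the cell | Solid replacing it |
|---|---|
| vertex of mass $m>0$ | smoothly rounded cube of volume $m\varepsilon^2$ |
| massless vertex | smoothly rounded cube of volume $\varepsilon^3$ |
| rod | circular cylinder of length $d$ and cross-section $q^2d\,\varepsilon^2$ |
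| other edge, of conductance $c$ | circular cylinder of length $\varepsilon^{1/2}$ and cross-section $c\,\varepsilon^{5/2}$ |

Join each end of a cylinder to the centre of a flat face by a smooth collar of fixed shape, scaled by the radius of the cylinder. A *chamber* is a cube together with its collars. Place the chambers $0,\dots,K,Y$ along a line, and place chamber $K+1$ to one side of $Y$. For small $\varepsilon$ there are no overlaps.

Cell $j+1$ is cell $j$ shrunk by the factor $1/\lambda$, without a root chamber. Its first cylinder is attached to the free axial face of chamber $Y$ of cell $j$. The cells accumulate at a point $o$, which we take as the origin. Call the resulting domain $\Omega_\varepsilon$.

The boundary of $\Omega_\varepsilon$ is smooth away from $o$. The piece between the mid-sections of two consecutive rods is diffeomorphic to $\{1/\lambda\le|x|\le1,\ x_1\ge0\}$, compatibly with the dilation at the two ends. Extending by self-similarity gives a bi-Lipschitz map from a neighbourhood of $o$ in $\Omega_\varepsilon$ onto a half-ball. So $\Omega_\varepsilon$ is bi-Lipschitz equivalent to a ball.

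On $\Omega_\varepsilon$ we use the measure $\varepsilon^{-2}dx$ in all norms, and we put $\mathcal E_\varepsilon(w)=\varepsilon^{-2}\int|\nabla w|^2dx$. Let $Q$ be a chamber of the first cell, and let $S$ be an adjacent end section of a cylinder, of radius $a\gtrsim\varepsilon^{5/4}$. The means $w_Q$ and $w_S$ satisfy
$$\int_Q|w-w_Q|^2dx\le C\varepsilon^{4/3}\!\int_Q|\nabla w|^2dx,\qquad|w_S-w_Q|^2\le\frac Ca\int_Q|\nabla w|^2dx\le C\varepsilon^{3/4}\mathcal E_\varepsilon(w).\tag{16}$$
Indeed, the $L^6$ Sobolev inequality in the cube compares the mean on the cube with the mean on a half-ball of radius comparable to $a$ under the collar. The Poincaré and trace inequalities on the union of this half-ball and the collar, which has fixed shape, then give (16).

For $\psi\in H^1(\mathcal T)$, let $\iota\psi$ be constant on chambers and equal to $\psi$ along cylinders. For $w\in H^1(\Omega_\varepsilon)$, let $\pi w$ take the chamber means at vertices. On rods, let $\pi w$ be the cross-sectional mean plus the affine correction that matches the end values.

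We have $\mathcal E_\varepsilon(\iota\psi)=\mathcal E(\psi)$. By (16) and the Poincaré inequality in the cylinders, as $\varepsilon\to0$,
$$\begin{gathered}\mathcal E(\pi w)\le(1+o(1))\mathcal E_\varepsilon(w),\qquad\|w-\iota\pi w\|^2\le o(1)\mathcal E_\varepsilon(w),\\ \mathcal E_\varepsilon(w,\iota\psi)=\mathcal E(\pi w,\psi)+o(1)\|w\|_{H^1}\|\psi\|_{H^1},\qquad\|\iota\psi\|^2=\|\psi\|^2+o(1)\|\psi\|^2_{H^1}.\end{gathered}\tag{17}$$
These estimates are checked on one cell, including its adjacent chambers, and then summed. Their constants can only improve when the cell is shrunk.

They also hold on the thickenings $\mathcal D_\varepsilon$ and $\mathcal D'_\varepsilon$ of $\mathcal D$ and $\mathcal D'$. In particular, for $\varepsilon\le\varepsilon_0(\lambda)$, the Poincaré constants of these domains are bounded independently of $\lambda$ and $\varepsilon$.

## 6. Replication in three dimensions

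The substitution
$$\varphi(x,t)=-1+\rho^2L\,u\big(x/\rho,\ (t-t_*)/\rho^4\big)\tag{18}$$
transforms (1), after an affine change of $\mu$, into
$$u_t=\Delta\mu,\qquad\mu=-\Delta u+f(u),\qquad f(u)=\frac\theta{2L}\log\frac{\rho^2Lu}{2-\rho^2Lu}-\theta_c\rho^2u.\tag{19}$$
Put
$$\eta=\rho^2L+|\log(\rho^2L)|/L.$$
As $\eta\to0$, we have $\rho\to0$ and $f\to0$ in $C^\infty_{\rm loc}(0,\infty)$. Also $f'\ge-\theta_c\rho^2$.

A solution on $\mathcal D_\varepsilon$ or $\mathcal D'_\varepsilon$ means a weak solution for test functions vanishing at the entrance section. We define "armed" and "renormalization" as before, with $u_i$ the mean over chamber $i$. A renormalization again solves (19), with parameters $(\rho/\lambda,\Lambda L)$.

The next lemma shows that the rod shields the later cells from everything upstream.

**Lemma 4.** *There is $C_1$, independent of $\lambda$, with the following property. If $\varepsilon\le\varepsilon_0(\lambda)$ and $\eta\le\eta_0(\varepsilon)$, then every solution of (19) on $\mathcal D_\varepsilon\times[-\tau,\tau]$ satisfying (A1) obeys*
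$$\|u\|_{H^1}+\|\mu\|_{H^1}+\|f(u)\|\le C_1\tag{20}$$
*on $\mathcal D'_\varepsilon$, for a.e. $|t|\le\tau/2$.*

*Proof.* Let $\chi$ be a smooth cutoff in the axial variable of the first rod, equal to $0$ for $x\le0.4d$ and to $1$ beyond $x=0.6d$. Put
$$z=\chi(u-1),\qquad \tilde\mu=-\Delta z+f(1+z)-f(1).$$
Then $z_t=\Delta\tilde\mu+g$, where
$$g=[\Delta^2,\chi](u-1)+\chi\Delta f(u)-\Delta f(1+z)$$
is supported in $0.4d\le x\le0.6d$. We claim that $g$ is bounded in $H^1((-\frac34\tau,\frac34\tau);L^2)$, independently of $\varepsilon$ and $\lambda$.

On the thickening of $\mathcal R$ we have $u_t+\Delta^2u=\Delta f(u)$ and $C_0^{-1}<u<C_0$. For fixed $\varepsilon$, local parabolic regularity bounds all derivatives of $u$ on smaller space-time cylinders, up to the lateral boundary, uniformly for small $\eta$. So for $\eta\le\eta_0(\varepsilon)$, the functions $f(u)$ and $f(1+z)$ have $C^3$ norm at most $1$ on $\{0.3d\le x\le0.7d,\ |t|\le0.9\tau\}$.

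Now expand $u$ in the Neumann eigenfunctions of the cross-section. The coefficient $u^\nu$ belonging to the eigenvalue $\nu$ solves
$$\partial_tu^\nu+(\partial_x^2-\nu)^2u^\nu=(\Delta f(u))^\nu.$$
Thus $u^\nu e^{\mathrm i\sqrt\nu y}$ solves an inhomogeneous biharmonic heat equation in the plane, whose interior $L^2$ estimates do not depend on $\nu$. Apply them to this function and to its time derivative, and sum over $\nu$. This bounds $\partial_t^k\partial_x^a\Delta^bu$ in $L^2$ for $k\le1$ and $a+2b\le3$, independently of $\varepsilon$. The claim follows.

Let $V_\varepsilon$ consist of the $H^1(\mathcal D_\varepsilon)$ functions vanishing at the entrance. In $V_\varepsilon'$ we have $z'+\partial\phi(z)\ni g$, where
$$\phi(z)=\tfrac12\mathcal E_\varepsilon(z)+\varepsilon^{-2}\int\!\!\int_0^z\big(f(1+y)-f(1)\big)\,dy\,dx.$$
For small $\eta$, the Poincaré inequality shows that $\phi$ is convex and $\phi\ge\frac14\mathcal E_\varepsilon$. By (A1) and (4), both $\mathcal E_\varepsilon(z)$ and $\|z_t\|_{-1}$ are bounded for $|t|\le\tau/2$. Hence so is $\mathcal E_\varepsilon(\tilde\mu)$. The argument for (3) then bounds $f(1+z)$ in $L^2$. Restricting to $\mathcal D'_\varepsilon$ gives (20). ∎

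We now fix $\lambda$ by Lemma 3, using this $C_1$.

**Lemma 5.** *Let $\varepsilon_n\to0$ and $\eta_n\to0$. Let $u_n$ solve (19) on $\Omega_{\varepsilon_n}$, or on $\mathcal D'_{\varepsilon_n}$, during a compact time interval. Suppose the quantity in (20) is uniformly bounded.*

*Then a subsequence converges to a solution of (10) on $\mathcal T$, respectively $\mathcal D'$, with the same bound. Uniformly in time, $u_n-\iota u\to0$ in $L^2$, and also uniformly on the middle half of each fixed rod contained in the domain.*

*Proof.* By (17), $\pi u_n$ is bounded in $H^1$. For each test function $\psi$, the functions $\langle u_n,\iota\psi\rangle$ are uniformly Lipschitz in time. By compactness of $H^1\subset L^2$, a subsequence of $\pi u_n$ converges in $C_tL^2$ to some $u\ge0$. Interpolation gives uniform convergence on each rod.

Let $\mu$ be a weak-* limit of $\pi\mu_n$. Let $\xi$ be a weak-* limit of the means of $f_n(u_n)$ over massive chambers and rod sections. The rest of the domain has vanishing measure. By (17), the two linear equations in (10) pass to the limit.

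For each constant $w>0$ and all large $n$,
$$(f_n(u_n)-f_n(w))(u_n-w)\ge-\theta_c\rho_n^2(u_n-w)^2.$$
Since $u_n$ converges strongly, we get $\xi(u-w)\ge0$. Letting $w\to\infty$ and $w\to0$ gives $\xi\le0$ and $u\xi=0$.

Finally, $\Delta u_n$ is bounded in $L^2$. On a segment of a fixed rod of length $\varepsilon=\varepsilon_n$, the rescaled elliptic estimate gives
$$\operatorname{osc}u_n\le C\big(\varepsilon^{-1/2}\|\nabla u_n\|_{L^2(dx)}+\varepsilon^{1/2}\|\Delta u_n\|_{L^2(dx)}\big)\le C\varepsilon^{1/2}.$$
This proves the uniform convergence. ∎

The function $\iota u^0$ is Lipschitz. By extension and mollification, choose $u^0_\varepsilon\in C^\infty(\mathbb R^3;[2\tau,5])$ with $\|u^0_\varepsilon-\iota u^0\|_{H^1}\le\varepsilon$.

**Proposition 6.** *For every sufficiently small $\varepsilon$ there is $\eta_*>0$ such that the following holds for $\eta\le\eta_*$.*

*(a) Every armed solution of (19) on $\mathcal D_\varepsilon$ has an armed renormalization.*

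*(b) If $u$ solves (19) on $\Omega_\varepsilon$ with datum $u^0_\varepsilon$, then $u(\cdot,t_0+\cdot)$ is armed for some $t_0\in(\tau,3\tau)$.*

*Proof.* Otherwise there are counterexamples $u_n$ with $\varepsilon_n\to0$ and $\eta_n\le\min(\eta_0(\varepsilon_n),1/n)$.

(a) By Lemmas 4 and 5, a subsequence converges to a function satisfying the hypotheses of Lemma 3(a). This limit has an armed renormalization. Conditions (A1)–(A3) are strict, so the convergence in Lemma 5 shows that the same renormalization of $u_n$ is armed for large $n$. This is a contradiction.

(b) The potential $\int_1^uf_n$ is at least $-o(1)(1+u^2)$, and it is $o(1)$ on the initial data. So (2), mass conservation and the Poincaré inequality bound $u_n$ in $H^1$. They also give, on $(0,1]$,
$$\tfrac12\mathcal E_{\varepsilon_n}(u_n(t))+\int_0^t\mathcal E_{\varepsilon_n}(\mu_n)\le\tfrac12\mathcal E(u^0)+o(1),\qquad\mathcal E_{\varepsilon_n}(\mu_n(t))\le C/t.$$
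In particular $\|u_n(t)-u_n(0)\|\le Ct^{1/4}$.

The mean $\bar u_n$ lies in $[2\tau,5]$. Apply the monotonicity inequality in the proof of Lemma 5 with $w=\bar u_n\pm\tau$. This gives
$$\tau|\langle f_n(u_n),1\rangle|\le\langle f_n(u_n),u_n-\bar u_n\rangle+o(1)\le\langle\mu_n-\bar\mu_n,u_n\rangle+o(1).$$
This bounds $\bar\mu_n$, and then (3) bounds $f_n(u_n)$ in $L^2$, locally uniformly in $t>0$. By Lemma 5 and a diagonal argument, a subsequence converges to a function as in Lemma 3(b). We reach a contradiction as in (a). ∎

## 7. Proof of Theorem 1

Fix $\varepsilon$ and $\eta_*$ as in Proposition 6. Let $\rho$ be small, and put $\rho_j=\rho\lambda^{-j}$ and $L_0=1/\rho$. For any sequence with $2\le L_{j+1}/L_j\le\lambda$, we have $\rho_j^2\le\rho_j^2L_j\le\rho_j$. Therefore
$$\eta(\rho_j,L_j)\le\rho+2^{1-j}\rho\,(|\log\rho|+j\log\lambda)\le\eta_*\quad\text{for all }j,\tag{21}$$
provided $\rho$ is small enough.

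### Attaching the tip to $\Omega_0$

Place $\Omega_1=\rho\Omega_\varepsilon$ in $B\setminus\overline{\Omega_0}$, along the outer normal at the centre of $B$, and keep its tip $o$ as the origin. Join a point $p$ on the free axial face of its root chamber to $\Omega_0$ by a smoothly attached tube of radius $1/n$. The resulting domain $\Omega^n$ satisfies assertion 1.

For small $\rho$ and large $n$, choose functions $\varphi_*^n\in C^\infty(\mathbb R^3)$, bounded in $C^1$, such that $\sup|\varphi^n_*|<1$, the mean of $\varphi_*^n$ on $\Omega^n$ is $\bar m$, and
$$\varphi_*^n=-1+\rho\,u^0_\varepsilon(\cdot/\rho)\quad\text{on }\Omega_1.$$
Let $t_0$ be given by Proposition 6(b) for the parameters $(\rho,L_0)$.

**Claim.** For some $n$, every solution on $\Omega^n$ whose datum is within $1/n$ of $\varphi^n_*$ in $H^1$ is armed in the variables (18), with $L=L_0$ and $t_*=\rho^4t_0$.

Suppose not, and take a counterexample $(\varphi_n,\mu_n)$ for each $n$. By (2), the quantities
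$$\|\nabla\varphi_n(t)\|_2,\qquad \int_0^1\|\nabla\mu_n\|_2^2,\qquad t\|\nabla\mu_n(t)\|_2^2$$
are uniformly bounded for $t\le1$.

Lipschitz functions on $\Omega_1$ that vanish near $p$ are admissible test functions for large $n$. They are dense in $H^1(\Omega_1)$, since a point has zero capacity. Choose such a function $\chi$, with $0\le\chi\le1$, so close to $1$ in $H^1$ that $k_n(t)=\int\chi\varphi_n/\int\chi$ stays in a compact subset of $(-1,1)$.

We have $|F'(s)|\le CF'(s)(s-k_n)+C$. Testing the equation for $\mu_n$ with $\chi(\varphi_n-k_n)$, which has integral zero, and then with $\chi$, gives
$$\|\mu_n\|_{H^1(\Omega_1)}\le C(1+\|\nabla\mu_n\|_2).$$
Testing with squared cutoffs times truncations of $F'(\varphi_n)$ gives a bound of the same form for $F'(\varphi_n)$ and $\Delta\varphi_n$ in $L^2$, away from $p$.

So a subsequence converges in $C([0,1];L^2(\Omega_1))$. By elliptic regularity it also converges uniformly on the first rod, locally uniformly in $t>0$. The limit solves (1) for test functions vanishing near $p$. Test it with $\chi$ times a truncation of $F'(\varphi)$, and let $\chi\to1$ in $H^1$. This gives (3) for the $L^2$ norm on all of $\Omega_1$.

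By density and uniqueness, the limit is the Neumann solution on $\Omega_1$. That solution is armed by Proposition 6(b). Being armed is an open condition, so we have a contradiction. This proves the claim. Fix such an $n$, and put $\Omega=\Omega^n$, $\varphi_*=\varphi_*^n$ and $r_0=1/n$.

### The cascade

Take any solution as in the claim. By Proposition 6(a) and (21), we can renormalize indefinitely. We obtain amplitudes $L_j$ and times $T_j$, with $T_0=\rho^4t_0$, such that
$$2\le L_{j+1}/L_j\le\lambda,\qquad|T_{j+1}-T_j|\le0.4\tau\rho_j^4,$$
and $\varphi$ is armed in the variables (18) with parameters $(\rho_j,L_j,T_j)$.

The times $T_j$ converge to some $T$, with $|T-T_j|<\tau\rho_j^4$ for every $j$. In particular $T>0$. By (A1), on the middle of the $j$-th rod,
$$0<1+\varphi(\cdot,T)<C_0\rho_j^2L_j\le C_0\rho_j.$$
These rods converge to $o$, so $\varphi(o,T)=-1$. By (3) and continuity, $\mu$ cannot be bounded on $\Omega\times(T',T)$ for any $T'<T$.

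### Closed manifolds

Make three replacements in Section 5:

- the cross-sectional discs become round 2-spheres of the same area;
- the cubes become scaled copies of a fixed metric on $S^3$ with three flat patches;
- the collars become scaled copies of a fixed neck joining flat $\mathbb R^3$ to a cylinder.

Flatten the given metric near a point of the given ball, and attach the construction there by a thin connected sum. Estimates (16) and (17) hold for the same reasons, and the rest of the proof is unchanged. A neighbourhood of $o$ is now bi-Lipschitz equivalent to a full ball. ∎

## 8. Two complements

**Dimension three is the lowest possible.** On a two-dimensional domain that is bi-Lipschitz equivalent to a smooth one, the known argument [13] still applies. Since $\mu(t)$ is bounded in $H^1$, Trudinger's inequality bounds $e^{|\mu|}$ in every $L^p$ with $p<\infty$. Testing with monotone functions of $\varphi$ transfers this bound to $(1-\varphi^2)^{-1}$. Together with the Hölder continuity of $\varphi$, this forces $\|\varphi(t)\|_\infty<1$.

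Our construction uses dimension three through the factor $\lambda^{-1}$ in the conductances. It makes the next cell a negligible load in Step 1 of Lemma 3.

**The logarithm is not a borderline case.** Theorem 1 also holds for $F'(s)=(1-s)^{-\kappa}-(1+s)^{-\kappa}$, whenever $\kappa>0$ and $\lambda^{2\kappa}\le2$. The proof uses only the monotonicity of $F'$ and the smallness of the rescaled nonlinearity in $C^\infty_{\rm loc}(0,\infty)$. In place of (21) one uses
$$(\rho_j^2L_j)^{-\kappa}/L_j\le\rho^{1-2\kappa}(\lambda^{2\kappa}/2)^j.$$
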